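\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newenvironment{proof}{\medskip\noindent{\it Proof.\ }}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\ve}{{\bf e}}
\newcommand{\vf}{{\bf f}}
\newcommand{\vk}{{\bf k}}
\newcommand{\vl}{{\bf l}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vw}{{\bf w}}
\newcommand{\dd}{{\rm d}}
\newcommand{\pd}{\partial}
\newcommand{\ha}{{\textstyle\frac12}}
\newcommand{\an}[1]{\langle #1\rangle}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\lk}{lk}
\begin{document}

\title{Vacuum magnetic fields with nested flux surfaces\\ of every knot type in $\R^3$}
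\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
\label{s1}

A stellarator confines a plasma using a magnetic field $B$ generated by
external coils. Until the plasma is introduced, $B$ is a {\it vacuum field}
in the confinement region $\Omega$, that is, $\dv B=0$ and $\curl B=0$. One
wants $\Omega$ to be a solid torus filled by nested invariant tori, the
{\it flux surfaces}, on which the field lines wind about the central
{\it axis} with nonzero {\it rotational transform}. This cannot happen with
axial symmetry, and without symmetry one expects the tori to break up into
islands and chaotic regions. Grad \cite{Grad} conjectured that smooth families
of plasma equilibria with nested pressure surfaces need a symmetry. The
classical examples of Lortz \cite{Lort} have a mirror symmetry and zero
transform, and those of Weitzner and Sengupta \cite{WeSe} lie in a periodic slab.

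Grad's conjecture was recently disproved by G\'omez-Serrano, Liehr and Taylor
\cite{GLT} and by Landreman \cite{Land}. Their equilibria carry currents, and
Landreman asked whether there are vacuum examples. L\'opez \cite{Lope} found one
with closed field lines and transform $-1$. Sengupta et al.\ \cite{Seng}
constructed vacuum fields with adjustable transform and shear, including
constant irrational transform.

This paper answers the question: {\it which knots can be the axis of a vacuum
field with nested flux surfaces?} Knotted confinement devices were proposed,
and studied numerically, by Hudson, Startsev and Feibush \cite{HSF}. When
currents are allowed inside $\Omega$ a good deal is known. Enciso and
Peralta-Salas \cite{EnPe} found Beltrami fields with a positive measure set of
invariant tori in thin tubes of any knot type. Issan et al.\ \cite{Issa} wrote
down equilibria whose axes are torus knots, and Enciso, Pe\~nafiel-Tom\'as and
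Peralta-Salas \cite{EPP} constructed smooth counterexamples to Grad's conjecture
of any knot type. The vacuum problem is more rigid, since $\Omega$ determines
$B$ up to a constant factor, and there is no current to adjust. As far as the
author knows, no knotted vacuum field with a full family of nested flux
surfaces has been constructed before.

We shall prove that {\it every knot occurs}. Our main result, Theorem
\ref{main}, starts from an embedded closed curve $C$, a neighbourhood of $C$,
and a number $\iota\in\ha\Z$. In that neighbourhood it produces a nowhere zero
vacuum field with nested flux surfaces, whose axis is isotopic to $C$ and whose
transform is $\iota$. The field is algebraic, and is given by a finite formula.
All its field lines are closed, and the flux surfaces are the level sets of
$\oint\dd l/|B|$. When $\iota\ne0$ there is no continuous symmetry and no mirror
symmetry. Our method does not give transforms outside $\ha\Z$.

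The idea comes from Joyce's construction \cite{Joyc1} of special Lagrangian
3-folds in $\C^3$. He evolves a surface by a first-order equation with a
quadratic nonlinearity, and solves this by confining it to a Lie algebra of
Hamiltonian functions. A solution lying in $\R^3\subset\C^3$ sweeps out part of
a flat 3-plane, and so gives nothing new in special Lagrangian geometry.
However, its trajectories are the lines of a vacuum field, and a {\it periodic}
solution gives a field whose lines are all closed.

Sections \ref{s2} and \ref{s3} give the background. In \S\ref{s4} we use an
infinite-dimensional version of the ruled solutions of \cite[\S12]{Joyc1} to
build a vacuum field around each curve of a certain class, and in \S\ref{s5} we
show that the class contains every knot with every half-integer transform.
Finally, in \S\ref{s6} we show that each field of Theorem \ref{main} is the zero
pressure member of a smooth family of equilibria with nested pressure surfaces.

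\section{Vacuum fields and flux surfaces in $\R^3$}
\label{s2}

Let $\Omega\subset\R^3$ be a compact solid torus with smooth boundary, and $B$ a
smooth, nowhere zero vector field defined near $\Omega$.

\begin{dfn}\rm We call $B$ an {\it equilibrium} with {\it pressure} $p$ if
\begin{equation}
\dv B=0\qquad\text{and}\qquad(\curl B)\times B=\nabla p,
\label{mhs}
\end{equation}
and a {\it vacuum field} if $\dv B=0$ and $\curl B=0$. A {\it flux function} is
a smooth function $\psi$ on $\Omega$, constant on $\pd\Omega$, such that
$B\cdot\nabla\psi=0$ and the critical set of $\psi$ is a single circle $\Gamma$
in the interior, on which $\psi$ has a transversally nondegenerate minimum. Then
$\Gamma$ is a field line, called the {\it axis}. The other level sets of $\psi$
are nested tori, called {\it flux surfaces}.
\end{dfn}

\begin{dfn}\rm Suppose $B$ has a flux function, and each field line $L$ is
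closed and homologous in $\Omega$ to $q\Gamma$ for some $q=q(L)>0$. The
{\it transit time} of $L$, and its {\it rotational transform} when
$L\ne\Gamma$, are
\[
U=\frac1q\oint_L\frac{\dd l}{|B|}\qquad\text{and}\qquad
\iota=\frac1q\lk(L,\Gamma),
\]
where $\lk$ is the linking number.
\end{dfn}

A field with closed lines has many flux functions. The best situation is that
$U$ itself is one, because an equilibrium with closed lines must have $U$
constant on each regular pressure surface \cite{Newc,Lort}.

\begin{lem} Suppose $B$ is a vacuum field with closed lines and constant
transform $\iota\ne0$, and that $U$ is a flux function. Then the isometries of\/
$\R^3$ preserving $\Omega$ and taking $B$ to $\pm B$ form a finite group, and
all preserve orientation.
\label{symm}
\end{lem}

\begin{proof} Such an isometry preserves $U$, and hence $\Gamma$. It multiplies
$\iota$ by its determinant, which is therefore 1. The group is compact. If it is
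infinite it contains the rotations about some line, so that $\Gamma$ is a round
circle, and a thin tube bounded by a flux surface is a solid of revolution
missing the line. Let $\phi$ be the angle about the line. Both $B$ and
$\nabla\phi$ are vacuum fields tangent to the boundary of this tube. For a
suitable constant $a$ the field $B-a\nabla\phi$ has no circulation, so it is the
gradient of a harmonic function with zero Neumann data, and vanishes. This gives
$\iota=0$, a contradiction.
\end{proof}

\section{Review of the evolution equation of \protect\cite{Joyc1}}
\label{s3}

The special Lagrangian 3-folds of \cite{Joyc1} are images of maps $\Phi(x,y,t)$
into $\C^3$ satisfying
\begin{equation}
\Phi_t=\Phi_x\times\Phi_y,
\label{evol}
\end{equation}
where subscripts are partial derivatives. On $\R^3\subset\C^3$ the cross product
used there is half the usual one. We absorb this factor into $t$. From now on
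$\Phi$ takes values in $\R^3$, and `$\times$' has its usual meaning.

Each component of $\Phi_x\times\Phi_y$ is a Poisson bracket of components of
$\Phi$. So (\ref{evol}) restricts to any Lie algebra of functions of $(x,y)$,
and this is the principle of \cite[\S4]{Joyc1}. The algebra spanned by
$1,x,\ldots,x^k,y,xy$ is treated in \cite[\S12]{Joyc1}. There the coefficients
of $y$ and $xy$ satisfy a closed system of o.d.e.s, the remaining equations are
{\it linear}, and many solutions are periodic. We shall use this algebra with
the polynomials in $x$ replaced by arbitrary functions of $x$. More general
ruled solutions in $\C^3$ are studied in \cite{Joyc2}.

The relation of (\ref{evol}) to Laplace's equation is due to Ward \cite{Ward}.
In plasma physics it is the Clebsch representation of a vacuum field.

\begin{prop} Let $\Phi$ satisfy {\rm(\ref{evol})} with $\Phi_t\ne0$. Then
$(x,y,t)$ are local coordinates on $\R^3$, and $B=\Phi_t/|\Phi_t|^2$ is a vacuum
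field, equal to $\nabla t$. Its field lines are the curves on which $x,y$ are
constant, and along them $\dd l/|B|=|\Phi_t|^2\dd t$.
\label{ward}
\end{prop}

\begin{proof} The Jacobian of $\Phi$ is
$\Phi_t\cdot(\Phi_x\times\Phi_y)=|\Phi_t|^2>0$. The formulae for a dual basis
give $\nabla t=\Phi_x\times\Phi_y/|\Phi_t|^2=B$ and
$\nabla x\times\nabla y=\Phi_t/|\Phi_t|^2=B$. The first shows that $\curl B=0$,
and the second that $\dv B=0$. The rest is immediate.
\end{proof}

\section{A construction of vacuum fields with closed lines}
\label{s4}

\subsection{Solving the equation}
\label{s41}

We work in the oriented orthonormal frame
\[
\ve(t)=(\cos t,\sin t,0),\qquad\vf(t)=(-\sin t,\cos t,0),\qquad\vk=(0,0,1),
\]
so that $\ve'=\vf$ and $\vf'=-\ve$. We call $\vk$ {\it vertical}. Following
\cite[\S12.3]{Joyc1}, take the coefficients of $y$ and $xy$ in $\Phi$ to be
$\ve$ and $\vk$. For a function $H(x,t)$, put
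\begin{equation}
\Phi=(y+H+xH_x)\,\ve+H_t\,\vf+(xy-H_x)\,\vk.
\label{Phi}
\end{equation}
Then $\Phi_y=\ve+x\vk$ and $\Phi_x=(2H_x+xH_{xx})\ve+H_{xt}\vf+(y-H_{xx})\vk$,
and we find that
\begin{align}
\Phi_x\times\Phi_y&=xH_{xt}\,\ve+\bigl(y-2xH_x-(1+x^2)H_{xx}\bigr)\vf-H_{xt}\,\vk,
\nonumber\\
\Phi_t&=xH_{xt}\,\ve+\bigl(y+H+xH_x+H_{tt}\bigr)\vf-H_{xt}\,\vk.
\label{Phit}
\end{align}
These agree exactly when
\begin{equation}
H_{tt}+(1+x^2)H_{xx}+3xH_x+H=0.
\label{Heq}
\end{equation}
Now set $x=\sinh s$ and $M=H\cosh s$. Then $M_s=(1+x^2)H_x+xH$, and
$M_{ss}+M_{tt}$ is $\cosh s$ times the left hand side of (\ref{Heq}). This proves:

\begin{prop} Let $M(s,t)$ be harmonic, and put $x=\sinh s$ and $H=M/\cosh s$.
Then the map $\Phi$ of\/ {\rm(\ref{Phi})} satisfies {\rm(\ref{evol})}.
\label{solve}
\end{prop}

Notice that (\ref{Phi}) involves no integration. This is why periodic data will
give periodic solutions, with no further conditions.

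\subsection{Periodicity}
\label{s42}

By a {\it framing} of an embedded closed curve we mean a nowhere tangent vector
field along it, which returns after one circuit to itself or to its negative.
Pushing the curve off itself along the framing for two circuits gives a closed
curve. Half its linking number with the original curve is the {\it self-linking
number} of the framing. This is invariant under isotopy, and adding a
right-handed half turn to the framing increases it by $\ha$.

\begin{dfn}\rm Let $m\ge1$ be an integer. An {\it admissible curve of order} $m$
is a smooth embedding $\gamma:\R/m\pi\Z\to\R^3$ with $\gamma'(t)\cdot\ve(t)=0$
for all $t$. Then $\ve$ is a framing of $\gamma$, and we write $\iota(\gamma)$
for its self-linking number. It is an integer if and only if $m$ is even.
\end{dfn}

Given such a curve, put $h=\gamma\cdot\ve$, $z=\gamma\cdot\vk$ and $\rho=h+h''$.
The condition $\gamma'\cdot\ve=0$ is equivalent to $\gamma\cdot\vf=h'$. Thus
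\begin{gather}
\gamma=h\,\ve+h'\,\vf+z\,\vk,\qquad\gamma'=\rho\,\vf+z'\,\vk,
\label{gam}\\
h(t+m\pi)=(-1)^mh(t),\qquad z(t+m\pi)=z(t).
\label{per}
\end{gather}
Conversely, functions $h,z$ satisfying (\ref{per}) define an admissible curve,
provided (\ref{gam}) is an embedding.

Write $\an{\,\cdot\,}$ for the mean over $0\le t\le2m\pi$. Suppose $\gamma$ is
real analytic, and move the origin vertically so that $\an z=0$. Expand
$h=\sum h_\nu{\rm e}^{i\nu t}$ and $z=\sum z_\nu{\rm e}^{i\nu t}$ over
$\nu\in\frac1m\Z$, and define
\begin{equation}
H=\frac1{\cosh s}\Bigl(\sum_\nu h_\nu\cosh(\nu s)\,{\rm e}^{i\nu t}
-\sum_{\nu\ne0}z_\nu\frac{\sinh(\nu s)}{\nu}\,{\rm e}^{i\nu t}\Bigr).
\label{Hser}
\end{equation}
The coefficients decay exponentially, so for small $|s|$ the bracket converges
to a real harmonic function. By Proposition \ref{solve}, the corresponding
$\Phi$ satisfies (\ref{evol}). As $H(0,t)=h$ and $H_x(0,t)=-z$, we have
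\begin{equation}
\Phi(0,y,t)=\gamma(t)+y\,\ve(t).
\label{band}
\end{equation}
The first sum in (\ref{Hser}) is even in $x$ and the second is odd. So
(\ref{per}) gives $H(x,t+m\pi)=(-1)^mH((-1)^mx,t)$, and substituting in
(\ref{Phi}) yields
\begin{equation}
\Phi(x,y,t+m\pi)=\Phi\bigl((-1)^mx,(-1)^my,t\bigr).
\label{twist}
\end{equation}

Let $D$ be a small closed disc about 0 in $\R^2$. By (\ref{twist}), $\Phi$
descends to the quotient of $D\times\R$ by
$(x,y,t)\mapsto((-1)^mx,(-1)^my,t+m\pi)$, which is a solid torus. On the core
circle $\Phi$ is injective, and near it $\Phi$ is a local diffeomorphism, since
$\Phi_t=\gamma'\ne0$ there. So $\Phi$ embeds the solid torus if $D$ is small
enough. The field $B$ of Proposition \ref{ward} is single-valued on the image,
its lines are closed, and $x^2+y^2$ is a flux function. The transform is
constant on the connected set $D\setminus\{0\}$, and by (\ref{band}) it equals
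$\iota(\gamma)$. We have shown:

\begin{thm} Every real analytic admissible curve $\gamma$ is the axis of a
nowhere zero vacuum field with nested flux surfaces, given by
$B=\Phi_t/|\Phi_t|^2$ with $\Phi$ as in {\rm(\ref{Phi})} and\/
{\rm(\ref{Hser})}. All its field lines are closed, and its rotational transform
is $\iota(\gamma)$.
\label{axis}
\end{thm}

\subsection{The transit time}
\label{s43}

Suppose now that $\an h=0$ as well as $\an z=0$. Then $\an{H}=0$ for each $x$,
and Proposition \ref{ward} and (\ref{Phit}) give
\begin{equation}
\begin{gathered}
U=m\pi\an{|\Phi_t|^2}=m\pi\bigl(y^2+W(x)\bigr),\qquad\text{where}\\
W(x)=\bigl\langle(1+x^2)H_{xt}^2+(H+xH_x+H_{tt})^2\bigr\rangle.
\end{gathered}
\label{Ueq}
\end{equation}
At $x=0$, equation (\ref{Heq}) and its $x$-derivative show that $H_{xx}=-\rho$
and $H_{xxx}=z''+4z$. Therefore
\begin{align*}
H_{xt}&=-z'-x\rho'+\ha x^2(z'''+4z')+O(x^3),\\
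H+xH_x+H_{tt}&=\rho-x(2z+z'')-\ha x^2(3\rho+\rho'')+O(x^3).
\end{align*}
Substituting in (\ref{Ueq}) and integrating by parts, we get
$W(x)=W(0)+W_1x+W_2x^2+O(x^3)$, with
\begin{equation}
W_1=4\an{z'\rho'-z\rho},\qquad
W_2=\bigl\langle2(z'')^2-7(z')^2+4z^2+2(\rho')^2-3\rho^2\bigr\rangle.
\label{W12}
\end{equation}
If $W_1=0$ and $W_2>0$ then $U$ has a nondegenerate minimum at $x=y=0$. So:

\begin{prop} In Theorem\/ {\rm\ref{axis}}, suppose that $\an h=\an z=0$,
$W_1=0$ and $W_2>0$. Then $U$ is a flux function on a solid torus about $\gamma$.
\label{Uflux}
\end{prop}

When $m$ is odd, the conditions $\an h=0$ and $W_1=0$ follow from (\ref{per}).

\subsection{Discussion}
\label{s44}

The fields of Theorem \ref{axis} depend on two free functions $h,z$ of one
variable. For instance, take any real analytic embedded closed curve whose
projection to some plane is immersed and has no inflection points. Parametrized
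by the normal angle of the projection it is admissible, so it is {\it exactly}
the axis of such a field.

\begin{ex}\rm Let $m=4$, $h=1+a\cos\frac{3t}2$ and $z=-a\sin\frac{3t}2$, for
small $a>0$. Then $\gamma$ is a closed 2-strand braid with three right-handed
half twists, that is, a trefoil. Here $\ve$ is the blackboard framing, so that
$\iota=3$. The field is given by (\ref{Phi}) with
\[
H=\frac{1+a\cosh\frac{3s}2\cos\frac{3t}2+\frac23a\sinh\frac{3s}2\sin\frac{3t}2}{\cosh s}.
\]
\end{ex}

\begin{ex}\rm Let $m=1$ and $H=(1+4x^2)\cos3t-x\sin2t$. The axis is the unknot
$(2{\rm e}^{-2it}-{\rm e}^{4it},\sin2t)$ in $\C\times\R$, which projects
bijectively to a deltoid. The transform is half an odd integer, and
$U=\pi(34+y^2+484x^2+576x^4)$. Up to normalization, $\Phi$ is one of the
periodic solutions found in case (b) of \cite[\S8.3]{Joyc1}, which were set
aside there because their images are flat.
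\end{ex}

\section{Realizing every knot and every half-integer}
\label{s5}

Let $C$ be a smooth embedded closed curve in $\R^3$, and $\mathcal N$ an open
neighbourhood of it. We shall replace $C$ by an admissible curve satisfying the
conditions of Proposition \ref{Uflux}, in three steps. The first two are
modelled on the use of cusped fronts to approximate knots by Legendrian knots.

A {\it cusp} of an admissible curve will mean a simple zero of $\rho$. By
(\ref{gam}) the tangent there is vertical. We call the cusp {\it upward} if $z'>0$.

\subsection{Approximation by cycloids}
\label{s51}

\begin{prop} There are integers $\iota_0,r$ such that for all large $m$ there is
an admissible curve $\gamma$ of order $m$, isotopic to $C$ in $\mathcal N$, with
$\iota(\gamma)=\iota_0+m/2$ and with $m-2r$ upward cusps. Its function $h$ is a
trigonometric polynomial in $t/m$ with $\an h=0$.
\label{cycloid}
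\end{prop}

\begin{proof} After a $C^1$-small perturbation, $C$ is parametrized by a
trigonometric polynomial $c:\R/2\pi\Z\to\mathcal N$ with no vertical tangent.
Write the horizontal part of $c'(u)$ as $R(u)\,\ve(\theta(u))$, where $R>0$ and
$\theta(u+2\pi)=\theta(u)+2\pi r$. Choose $\kappa>0$ so large that
\[
\vn(u)=\vk+\kappa R(u)\,\ve(\theta(u))
\]
satisfies $\vn\cdot c'>0$. Small discs about $c(u)$ in the planes orthogonal to
$\vn(u)$ then form a tubular neighbourhood of $c$ in $\mathcal N$.

Put $\epsilon=2/m$, evaluate $c,\vn,R,\theta$ and their derivatives at
$u=\epsilon t$, and define
\[
\gamma=c+\xi,\qquad\text{where}\qquad
\xi=\epsilon\,(c'\cdot\ve)\bigl(\vf-\kappa(c'\cdot\vf)\,\vk\bigr).
\]
Then $\gamma$ has period $m\pi$, and $\xi\cdot\vn=0$ and $\xi=O(\epsilon)$. So
for large $m$ the curves $c+\lambda\xi$ with $0\le\lambda\le1$ are sections of
the tubular neighbourhood, and they form an isotopy from $c$ to $\gamma$. They
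cross the discs positively, since
\begin{equation}
\vn\cdot\frac{\dd}{\dd u}(c+\lambda\xi)=\vn\cdot c'-\lambda\,\vn'\cdot\xi>0.
\label{trans}
\end{equation}
We have $h=c\cdot\ve$ and $h'=c\cdot\vf+\epsilon\,c'\cdot\ve=\gamma\cdot\vf$, so
$\gamma$ is admissible. The frequencies of $h$ are $\pm1+j\epsilon$ with
$|j|\le\deg c$, and for large $m$ none of them is zero.

Next, $\rho=2\epsilon\,c'\cdot\vf+\epsilon^2c''\cdot\ve$. Hence
$\rho/(2\epsilon R)$ differs from $\sin(\theta(\epsilon t)-t)$ by $O(\epsilon)$
in $C^1$. Over one period the phase $\theta(\epsilon t)-t$ decreases by
$(m-2r)\pi$, with derivative $-1+O(\epsilon)$. So $\rho$ has $m-2r$ zeros, all
simple. At each of them $z'=\vn\cdot\gamma'$, which is positive by (\ref{trans}).

Lastly we find $\iota(\gamma)$. Vertical projection identifies $\vn^\perp$ with
the horizontal plane, and preserves orientation as $\vn\cdot\vk>0$. The vector
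in $\vn^\perp$ lying over $(1,0,0)$ frames all the curves $c+\lambda\xi$. Its
self-linking number is therefore an integer $\iota_0$ independent of $m$. The
framing $\ve$ of $\gamma$ is equivalent to its projection $\ve^*$ to $\vn^\perp$
along $\gamma'$. As $\gamma'\cdot\ve=0$ we have $\ve^*\cdot\ve=1$, so the
horizontal part of $\ve^*$ always makes an acute angle with $\ve$. It therefore
turns through $m\pi$ in one period, and $\iota(\gamma)=\iota_0+m/2$.
\end{proof}

\subsection{Reversing a cusp}
\label{s52}

\begin{prop} Let $\gamma$ be an admissible curve in $\mathcal N$ with an upward
cusp at $t_0$. By changing $z$ in an arbitrarily short interval about $t_0$, and
leaving $h$ fixed, we can obtain an admissible curve $\gamma^*$ isotopic to
$\gamma$ in $\mathcal N$, with $\iota(\gamma^*)=\iota(\gamma)-1$.
\label{switch}
\end{prop}

\begin{proof} Let $I$ be a closed interval of length less than $\pi$, centred at
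$t_0$ and containing no other zero of $\rho$. Let $I'$ be its middle half. Write
$\eta=\pm1$ for the sign of $\rho'(t_0)$, and put $\vl=-\eta\,\ve(t_0)$. Then
$\vl\cdot\vf=\eta\sin(t-t_0)$, so that $\vl\cdot\gamma'=|\rho\sin(t-t_0)|$ on $I$.

Choose smooth functions $\zeta,\chi$ supported in $I'$, with
$\zeta'(t_0)=-2z'(t_0)$, with $\sup|\zeta|$ small, and with $\chi=t-t_0$ near
$t_0$. For $\delta_0>0$ small, consider the curves
\[
\gamma_{\lambda,\delta}=\gamma+\lambda\zeta\,\vk+\delta\chi\,\vl,\qquad
0\le\lambda\le1,\quad0\le\delta\le\delta_0.
\]
They lie in $\mathcal N$, and the image of $I'$ stays away from the image of the
complement of $I$. On $I$ we have
$\vl\cdot\gamma_{\lambda,\delta}'=|\rho\sin(t-t_0)|+\delta\chi'$, which is
positive unless $\delta=0$ and $t=t_0$. So all the curves are injective. They
are immersed if $\delta>0$, and also if $\lambda=0$ or 1, since then the
vertical velocity at $t_0$ is $\pm z'(t_0)$. Thus $\gamma^*=\gamma_{1,0}$ is
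admissible, and going round three sides of the parameter rectangle gives a
smooth isotopy from $\gamma$ to $\gamma^*$.

On the sides $\lambda=0,1$ the field $\ve$ remains a framing, so we may compute
$\iota(\gamma)$ and $\iota(\gamma^*)$ on $\gamma_{0,\delta_0}$ and
$\gamma_{1,\delta_0}$. On the side $\delta=\delta_0$ the curve moves only over
$I'$, and $\vk$ is nowhere tangent to it over $I$. It is therefore enough to
count the turns of $\ve$ relative to $\vk$ over $I$, for $\lambda=0$ and for
$\lambda=1$.

Let $\vw$ be the unit tangent of $\gamma_{\lambda,\delta_0}$, and $\vartheta$
the angle about $\vw$ from the normal part of $\ve$ to that of $\vk$. As
$\ve\cdot\vk=0$ and $\ve\times\vk=-\vf$, the pair $(\cos\vartheta,\sin\vartheta)$
is a positive multiple of
\[
\bigl(-(\vw\cdot\ve)(\vw\cdot\vk),\;-\vw\cdot\vf\bigr).
\]
Now $\vw\cdot\vf$ has the sign of $\rho+\delta_0\chi'\eta\sin(t-t_0)$, which is
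that of $\eta(t-t_0)$. Also $\vw\cdot\ve$ vanishes at the ends of $I$, and has
sign $-\eta$ at $t_0$. So $\eta(\cos\vartheta,\sin\vartheta)$ travels from
$(0,1)$ to $(0,-1)$, and crosses the horizontal axis only at $t_0$, on the side
given by the sign of $\vw\cdot\vk$. Hence $\vartheta$ changes by $-\pi$ when
$\lambda=0$, and by $\pi$ when $\lambda=1$. That is, relative to $\vk$ the
framing $\ve$ makes $\ha$ a turn in the first case and $-\ha$ a turn in the
second. The result follows.
\end{proof}

\subsection{The main result}
\label{s53}

Fix $\iota\in\ha\Z$, and take $m$ large with $m\equiv2\iota$ modulo 2. Then
$\iota_0+m/2-\iota$ is an integer between 0 and $m-2r$. Reversing this number of
cusps of the curve of Proposition \ref{cycloid} gives an admissible curve
$\gamma$ with $\iota(\gamma)=\iota$. A $C^1$-small change of $\gamma$ within the
form (\ref{gam})--(\ref{per}) keeps it embedded, and alters neither $\iota$ nor
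its isotopy class in $\mathcal N$. So we may replace $z$ by a trigonometric
polynomial of period $m\pi$. We still have $\an h=0$, and we choose the origin
so that $\an z=0$.

It remains to arrange that $W_1=0$ and $W_2>0$. Let $n$ be an even integer
greater than all the frequencies of $h$ and $z$, and replace these functions by
\[
h+\alpha\,n^{-5/2}\cos nt\quad\text{and}\quad z+n^{-3/2}\cos nt,
\qquad\text{where}\quad\alpha=\frac{W_1}{2(1-n^{-2})^2}.
\]
If $m$ is odd then $\alpha=0$, so (\ref{per}) is preserved in all cases. By
(\ref{gam}), $\gamma$ changes by $O(n^{-1/2})$ in $C^1$. The new terms are
orthogonal to the old ones, so (\ref{W12}) shows that $W_1$ changes to
$W_1-2\alpha(1-n^{-2})^2=0$, and that $W_2$ increases by at least
$\ha n^{-3}(2n^4-7n^2+4)$. For large $n$, Theorem \ref{axis} and Proposition
\ref{Uflux} therefore apply.

The sums in (\ref{Hser}) are now finite. So $\Phi$, $B\circ\Phi$ and $U$ are
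rational functions of ${\rm e}^{s/m}$, $y$, $\cos(t/m)$ and $\sin(t/m)$, and $B$
and $U$ are algebraic functions of position. We have proved:

\begin{thm} Let $C$ be a smooth embedded closed curve in $\R^3$, let
$\mathcal N$ be an open neighbourhood of $C$, and let $\iota\in\ha\Z$. Then
there exist a solid torus $\Omega\subset\mathcal N$ and a nowhere zero vector
field $B$ near $\Omega$, with $\dv B=0$ and $\curl B=0$, such that
\begin{itemize}
\item[{\rm(i)}] every field line in $\Omega$ is closed, and the transit time $U$
is a flux function, so that $\Omega$ is filled by nested flux surfaces about an axis;
\item[{\rm(ii)}] the axis is isotopic to $C$ in $\mathcal N$;
\item[{\rm(iii)}] the rotational transform is $\iota$ on every flux surface; and
\item[{\rm(iv)}] $B$ and $U$ are real analytic and algebraic, and each field line
is parametrized by trigonometric polynomials.
\end{itemize}
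\label{main}
\end{thm}

By Lemma \ref{symm}, if $\iota\ne0$ then $B$ has no continuous symmetry and no
orientation-reversing one. We can also write down coils which generate it.

\begin{cor} The field of Theorem\/ {\rm\ref{main}} is the restriction to
$\Omega$ of the Biot--Savart field of a smooth current, compactly supported in
$\mathcal N\setminus\Omega$, which flows in closed meridian loops around $\Omega$.
\label{coils}
\end{cor}

\begin{proof} Let $\Omega'\subset\mathcal N$ be a slightly larger tube bounded
by a level set of $U$. Choose a smooth function $\chi(U)$ equal to 1 near
$\Omega$ and 0 near $\pd\Omega'$, and extend $\chi(U)B$ by zero outside
$\Omega'$. This field is divergence-free with compact support, so it is the
Biot--Savart field of its curl. The curl is $\chi'(U)\nabla U\times\nabla t$,
which is tangent to the loops on which $U$ and $t$ are constant.
\end{proof}

As the field $\chi(U)B$ vanishes outside $\mathcal N$, we may add such fields
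for disjoint neighbourhoods. This realizes every link, with any half-integer
transform prescribed on each component.

\section{Adding pressure}
\label{s6}

Lortz \cite{Lort} deformed vacuum fields with closed lines into equilibria,
taking the pressure to be a function of the transit time and using a mirror
symmetry to keep the lines closed. We make the same choice of pressure. Having
no mirror, we keep the lines closed by treating their parametrization as the
unknown. As in Ebin and Marsden \cite{EbMa}, this can be done without loss of
derivatives.

\subsection{Transferring the problem to a 3-torus}
\label{s61}

Let $B$ be as in Theorem \ref{main}, with $\Omega$ lying over the interior of a
disc $D$ of radius less than $\frac14$ on which $\Phi$ gives an embedding. By
(\ref{evol}), the Euclidean metric pulls back under $\Phi$ to
\[
g=\mu+(\det\mu)\,\dd t^2,
\]
where $\mu$ is a metric in $x,y$ depending on $t$. Regard $D$ as a subset of
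$\R^2/\Z^2$, and use a radial cut-off to join $\mu$ to $\dd x^2+\dd y^2$ just
outside $D$. The same formula then defines a smooth metric $g$ on
$\R^2/\Z^2\times\R/2m\pi\Z$. Its volume form is $\det\mu\,\dd x\,\dd y\,\dd t$,
and $B$ extends as $\nabla t=(\det\mu)^{-1}\pd_t$.

Put $T_0=\int_0^{2m\pi}\det\mu\,\dd t$, so that $T_0=2U$ on $D$. Take new
coordinates $x^1=x$, $x^2=y$ and $x^3$, where $\pd x^3/\pd t=\det\mu/T_0$ and
$x^3-t/(2m\pi)$ has mean zero in $t$. They identify our manifold with
$\T^3=\R^3/\Z^3$, and in them
\begin{equation}
\sqrt{\det g}=T_0(x^1,x^2),\quad\text{and $v_0=T_0^{-1}\pd_3$ has closed dual
1-form $b_0$.}
\label{hamada}
\end{equation}
Indeed $v_0=B$ and $b_0=\dd t$. The symmetry (\ref{twist}) becomes the isometry
\[
\sigma(x^1,x^2,x^3)=\bigl((-1)^mx^1,(-1)^mx^2,x^3+\ha\bigr).
\]

From now on $\an{\,\cdot\,}$ is the mean in $x^3$, and $L^2_k$ is the Sobolev
space on $\T^3$ with $k$ derivatives in $L^2$. We regard both vector fields and
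1-forms as maps to $\R^3$. Define
\[
X_k=\bigl\{v\in L^2_k:\an{v^1}=\an{v^2}=0\bigr\}\quad\text{and}\quad
Y_k=\bigl\{v\in X_k:\pd_iv^i=0\bigr\},
\]
and let $\Pi$ be the orthogonal projection onto $Y_0$ for the flat $L^2$ inner
product. On the Fourier mode $j\in\Z^3$ it is projection onto $j^\perp$ if
$j_3\ne0$, and onto the third coordinate axis if $j_3=0$. From this we read off,
for a 1-form $a$:
\begin{itemize}
\item[(a)] if $a$ is exact then $\Pi a=0$;
\item[(b)] if $\Pi a=0$ then $\dd a(\pd_3,\cdot)=0$;
\item[(c)] $\|\Pi a\|_{L^2_4}\le K\bigl(\|\dd a\|_{L^2_3}+\|a\|_{L^2}\bigr)$ for
a constant $K$.
\end{itemize}

\begin{lem} If $A$ is a smooth field of positive definite symmetric matrices on
$\T^3$, then $\Pi A:Y_k\to Y_k$ is an isomorphism for each $k\ge0$.
\label{lax}
\end{lem}

\begin{proof} For $k=0$ this is the Lax--Milgram theorem. The projection $\Pi$
commutes with translations. So if $\Pi AV=f$ and $\Delta_a$ is the difference
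quotient with step $a$, then
\[
\Pi A(\Delta_aV)=\Delta_af-\Pi\bigl((\Delta_aA)V(\cdot+a)\bigr).
\]
If the lemma holds for $k$ and $f\in Y_{k+1}$, this bounds $\Delta_aV$ in $Y_k$
uniformly in $a$. Hence $V\in Y_{k+1}$, and the lemma follows by induction.
\end{proof}

\subsection{Solving the equations}
\label{s62}

For $v\in X_4$ near $v_0$, put $T=1/\an{v^3}$. Then $Tv-(0,0,1)$ has mean zero,
so it equals $\pd_3\xi$ for a unique $\xi$ with $\an\xi=0$. Both $\xi$ and
$\pd_3\xi$ are small in $L^2_4$, and $\Psi={\rm id}+\xi$ is a diffeomorphism of
$\T^3$. Define
\[
B_v=\Psi_*(T^{-1}\pd_3)=v\circ\Psi^{-1}.
\]
Its field lines are closed, with period $T$. The volume form and the 1-form dual
to $B_v$ pull back under $\Psi$ to $J\,\dd x^1\dd x^2\dd x^3$ and $b$, where
\[
J=(T_0\circ\Psi)\det(I+\pd\xi)\qquad\text{and}\qquad
b=(g_{ij}\circ\Psi)\,v^i\,\dd\Psi^j.
\]
For $\beta\in\R$, set
\[
F(v,\beta)=\Bigl(\pd_3J,\;\Pi\bigl(b-b_0-{\textstyle\frac14}\beta\,T^2\dd x^3\bigr)\Bigr).
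\]
Suppose $F(v,\beta)=0$. The first component says that $B_v$ is divergence-free.
By (b), the second gives $\dd b(T^{-1}\pd_3,\cdot)=-\ha\beta\,\dd T$. This is the
pull-back of the second equation of (\ref{mhs}), with
$p=-\ha\beta\,T\circ\Psi^{-1}$.

Let $Z$ be the space of $f\in L^2_3$ with $\an f=0$. We claim that $F$ is a
smooth map to $Z\times Y_4$. The spaces $L^2_3$ and $L^2_4$ are algebras, on
which composition with a smooth function on the left is a smooth operation. The
function $\pd_3J$ is a polynomial in $\pd\xi$ and $\pd\pd_3\xi$, which lie in
$L^2_3$, with coefficients smooth in $\Psi$. The form $b$ is a sum of terms
$f\,\dd x^j$ and $f\,\dd\xi^j$, with $f\in L^2_4$ depending smoothly on $v$.
Since $\dd(f\,\dd\xi^j)=\dd f\wedge\dd\xi^j$, property (c) shows that
$(f,\xi^j)\mapsto\Pi(f\,\dd\xi^j)$ is a bounded bilinear map from
$L^2_4\times L^2_4$ to $Y_4$. This proves the claim.

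Clearly $F(v_0,0)=0$. Let dots denote first variations in $v$ at this point.
Then $\pd_3\dot\xi=T_0\dot v+\dot Tv_0$. Put
\[
V=T_0\bigl(\dot v-\dot\xi^i\pd_iv_0\bigr)
=T_0\dot v+T_0^{-1}(\dot\xi^1\pd_1T_0+\dot\xi^2\pd_2T_0)\,\pd_3.
\]
As $\dot\xi^1,\dot\xi^2$ depend only on $\dot v^1,\dot v^2$, the map
$\dot v\mapsto V$ is a triangular automorphism of $X_4$. From
$\dot J=\pd_i(T_0\dot\xi^i)$ and (\ref{hamada}) we get
\[
\pd_3\dot J=\pd_i(T_0^2\dot v^i)=T_0\,\pd_iV^i,\qquad
\dot b=AV+\mathcal L_{\dot\xi}b_0=AV+\dd\bigl(b_0(\dot\xi)\bigr),
\]
where $A=g/T_0$. So by (a), the derivative of $F$ in $v$ is
\begin{equation}
V\longmapsto\bigl(T_0\,\pd_iV^i,\;\Pi AV\bigr).
\label{lin}
\end{equation}
By Fourier series, each $V\in X_4$ is uniquely the sum of an element of $Y_4$
and the flat gradient of some $\varphi\in L^2_5$ with $\an\varphi=0$. The first
component of (\ref{lin}) is then $T_0\sum_i\pd_i^2\varphi$, which takes each
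value in $Z$ for exactly one $\varphi$. With Lemma \ref{lax}, this shows that
(\ref{lin}) is an isomorphism. The implicit function theorem gives a locally
unique solution $v_\beta$ for all small $\beta$.

To see that $v_\beta$ is smooth we use the parameter trick, as in \cite{Ange}.
Define $F_a$ like $F$, with $g,T_0,b_0$ translated by $a\in\R^3$. It is smooth in
$(v,\beta,a)$, so $F_a=0$ has a locally unique solution $v_{\beta,a}$ depending
smoothly on small $(\beta,a)$. By uniqueness, $v_{\beta,a}=v_\beta(\cdot+a)$.
Evaluation at a point is continuous on $L^2_4$, so $v_\beta$ is smooth jointly
in $\beta$ and the point of $\T^3$. Uniqueness also shows that $v_\beta$ is
$\sigma$-invariant. Hence $T$ is $\sigma$-invariant, and $\Psi$ commutes with
$\sigma$.

Over $D$ the metric is Euclidean, so $B_{v_\beta}$ descends to an equilibrium
$B_\beta$ on a fixed neighbourhood of $\Omega$ in $\R^3$, with transit time
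$U_\beta=\ha T\circ\Psi^{-1}$. As $T$ is $C^2$-close to $2U$, it has just one
critical point near the cross-section of $\Omega$, a nondegenerate minimum. When
$m$ is odd this point is 0, as $T$ is even. So $U_\beta$ is a flux function on a
solid torus $\Omega_\beta$ close to $\Omega$. The knot type of the axis and the
transform are unchanged, by continuity. We have proved:

\begin{thm} Let $B$ be one of the vacuum fields of Theorem\/ {\rm\ref{main}}, on
a sufficiently thin tube $\Omega$. Then there is a smooth family of smooth
equilibria $B_\beta$ on solid tori $\Omega_\beta$, for small $|\beta|$, with
$B_0=B$ and $\Omega_0=\Omega$. All their field lines are closed, their transit
times $U_\beta$ are flux functions, and their pressures are $p=-\beta U_\beta$.
They have the same knot type and rotational transform as $B$.
\label{pressure}
\end{thm}

\subsection{Discussion}
\label{s63}

The existence of smooth equilibria of every knot type is the result of
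\cite{EPP}. What Theorem \ref{pressure} adds is that they can be reached from an
exact vacuum field, with the current tending to zero along with the pressure.
Continuations of the vacuum fields of \cite{Seng} with {\it anisotropic}
pressure were given by Bhattacharjee et al.\ \cite{BSDF}.

Two questions are left open. Firstly, by (\ref{twist}) our return maps are
$\pm1$, so we obtain only half-integer transforms and no shear. We do not know
whether every knot is the axis of a vacuum field with nested flux surfaces and
irrational transform. Secondly, the axis in Theorem \ref{main} is close to $C$
only in the $C^0$ sense. Theorem \ref{axis} realizes every real analytic
admissible curve exactly, and we do not know whether this can be done for every
real analytic embedded closed curve.

\end{document}
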